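\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\centerline{\bf \Large Proof of the Gompertz Law and of its Old-Age}
\centerline{\bf \Large Corrections in a Simple Ageing Model}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} Simulations of Stauffer's two-integer ageing model with
Fermi-function deaths gave a roughly exponential mortality. We treat this model
rigorously, for an infinite population without maximum age. For a small Fermi
slope $\beta$ we find the stationary mortality at all ages, with a relative
error bounded by a power of $\beta$. It obeys the Gompertz law, with an explicit
amplitude, precisely as long as it is small compared with $1/\ln(1/\beta)$. For
every $\beta$ the population approaches a unique stationary state, in which the
mortality of the oldest individuals grows as the logarithm of age.

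\section{Introduction}

Ageing can arise from inherited mutations combined with a trade-off between
fertility and lifespan. Stauffer's model \cite{dresden}, a simpler relative of
the Penna model \cite{penna}, keeps little else. A genotype is a pair of
integers $g=(m,d)$ with $0\le m<d$, the minimum reproduction age and the genetic
death age. Both mutate by $\pm1$ at birth. In each of its $d-m$ fertile
iterations an individual has a child with probability
$$ b(d-m)=\frac{1+\epsilon}{d-m+\epsilon}. $$
In a population of size $N$, crowding kills with probability $N/N_{max}$ per
iteration (Verhulst deaths).

With abrupt death at age $d$, the simulated mortality rises about linearly with
age \cite{complexity}, whereas the Gompertz law asks for an exponential.
Makowiec et al.\ \cite{makowiec} improved the agreement by favouring late
reproduction. Sousa, Moss de Oliveira and Stauffer \cite{sousa} kept the birth
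rule and, following \cite{thoms}, made genetic death at age $a$ occur with the
Fermi probability $1/(1+e^{\beta(d-a)})$. Their simulations, one of them without
maximum age, gave approximately exponential curves. They proposed further study
of the model without maximum age, and the removal of the parameter $\epsilon$.

We know of no analytical result on the mortality in this model. For the Penna
model, Coe, Mao and Cates \cite{cmc} solved the stationary state and obtained a
mortality plateau. Coe and Mao \cite{coemao} derived its Gompertz law at early
ages, from a first-order expansion and a numerically evaluated sum. Gompertz
curves in other models of mutation accumulation are discussed in \cite{wachter}.
For populations structured by age and a continuous trait there are theorems on
convergence \cite{roget} and on concentration at the fittest trait
\cite{nordmann}. Concentration of the newborns does not determine the mortality,
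however, because the survivors at high age come from the far tail of their
distribution. Our main task is to control this whole tail.

Section 2 establishes the stationary state and shows that $\epsilon$ cannot be
set to zero. Section 3 contains the main result, the complete mortality curve
for small $\beta$. Section 4 treats extreme ages for arbitrary $\beta$, and
section 5 concludes.

\section{The stationary state}

The rules in \cite{sousa} leave open what happens to a mutation that violates
$0\le m<d$. We give a child of $(m,d)$ the genotype
$$ d'=\max(d\pm1,1),\qquad m'=\min\{\max(m\pm1,0),\,d'-1\}, $$
with two independent fair signs. The resulting transition matrix $Q(g,g')$ is
irreducible. We write $K$ for the symmetric transition matrix of the step
$m\to\max(m\pm1,0)$.

Put $h(\xi)=\ln(1+e^{\beta\xi})$, so that genetic death at age $a$ is avoided
with probability $e^{-h(a-d)}$. In the infinite-population description, the
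amount $u_t(g,a)$ of genotype $g$ and age $a$ obeys
\begin{equation}\label{dyn}
\begin{split}
u_{t+1}(g,a)&=x_t\,e^{-h(a-d)}\,u_t(g,a-1)\qquad(a\ge1),\\
u_{t+1}(g',0)&=\sum_g b(d-m)\,Q(g,g')\sum_{a=m+1}^{d}u_{t+1}(g,a),
\end{split}
\end{equation}
where $x_t=1-N_t/N_{max}$ and $N_t=\sum u_t(g,a)$.

A stationary state is a time-independent solution $u\ge0$ with $0<N<N_{max}$.
Write its Verhulst factor as $x=e^{-\nu}$, and let $n(g)$ be the probability
distribution of its newborns. Then $u(g,a)$ is proportional to $n(g)x^as_d(a)$,
with $s_d(a)=\exp[-\sum_{j=1}^ah(j-d)]$, and
\begin{equation}\label{stat}
n(g')=\sum_g n(g)R(g)Q(g,g'),\qquad
R(m,d)=b(d-m)\sum_{a=m+1}^dx^as_d(a).
\end{equation}
With $\bar n(d)=\sum_mn(m,d)$, the survival and mortality functions without
Verhulst deaths are
$$ S(a)=\sum_d\bar n(d)s_d(a),\qquad \mu(a)=\ln[S(a-1)/S(a)]. $$
This is the definition of \cite{sousa}, up to a shift of the age by $1/2$. The
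mortality including Verhulst deaths is $\nu+\mu(a)$.

\medskip\noindent{\bf Theorem 1.} {\it For all $\epsilon,\beta>0$ there is
exactly one stationary state. The solution of (\ref{dyn}) converges to it in
$l^1$ whenever $N_0<N_{max}$ and the initial population occupies finitely many
classes $(g,a)$, at least one of them with $a<d$. For $\epsilon=0$ there is no
stationary state.}
\medskip

We use the following form of the Perron--Frobenius theorem \cite{schaefer}. Let
a compact operator on $l^1$ have an irreducible non-negative matrix with a
positive diagonal entry. Then its spectral radius is a positive, algebraically
simple eigenvalue, and the rest of the spectrum lies in a smaller disc. The
corresponding eigenvectors of the operator and of its adjoint are strictly
positive, and no other eigenvalue has a non-negative eigenvector. We also use
the norm continuity of the spectral radius on compact operators \cite{newburgh}.

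\medskip\noindent{\it Proof.} Summing (\ref{stat}) gives $\sum nR=1$. For
$\epsilon=0$ this is impossible, since $R\le x<1$. Now let $\epsilon>0$,
$0<x<1$ and $r(d)=R(0,d)$. Then
\begin{equation}\label{upper}
R(m,d)\le x^{m/2}r(d),\qquad r(d)\le\frac{r_\infty}{d},\qquad
r_\infty=\frac{(1+\epsilon)x}{1-x}.
\end{equation}
For the first bound, put $k=d-m$ and write $R(m,d)$ as the product of
$$ \frac{(1+\epsilon)k}{k+\epsilon},\qquad x^{(m+d+1)/2},\qquad
\frac{\sinh(k\nu/2)}{k\sinh(\nu/2)} $$
and the $x^a$-weighted mean of $s_d(a)$ over $m<a\le d$. At fixed $d$, none of
the four factors increases with $m$. The second bound follows from $s_d\le1$.

By (\ref{upper}), the operator $n\mapsto(nR)Q$ is a norm limit of finite-rank
operators, hence compact. Its spectral radius $\Lambda(x)$ is continuous. It is
strictly increasing because $R/x$ does not decrease with $x$, and
$\Lambda\le\sup r\le(1+\epsilon)x$.

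For a lower bound take integers $d_0>J\ge3$ and the box $0<m<J$,
$d_0<d<d_0+J$. Let $\phi=\sin(\pi m/J)\sin(\pi(d-d_0)/J)$ on the box and
$\phi=0$ elsewhere. On the box $Q\phi=\cos^2(\pi/J)\phi$. Pairing $\phi$ with
the positive eigenvector gives
\begin{equation}\label{box}
\Lambda\ge\cos^2(\pi/J)\min_{\rm box}R .
\end{equation}
The sum $\sum_{a\le d}(1-s_d(a))\le\sum_{j\le a\le d}e^{\beta(j-d)}$ is bounded
in $d$. Thus, at $x=1$, $R\to1+\epsilon$ on the box as $d_0\to\infty$. Choosing
first $J$ large, then $d_0$ large, then $x$ near 1, we get $\Lambda>1$. Hence
$\Lambda(x)=1$ has exactly one root. It determines $n$, and $N=(1-x)N_{max}$
determines the stationary state $u^*$.

As in \cite{cushing}, the common factor $x_t$ can be separated from the
dynamics. Let $\mathcal L$ be the linear map (\ref{dyn}) with $x_t$ replaced by
$x$. Then $u_t$ is a multiple of $\mathcal L^tu_0$. The numbers
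$\mathcal L(j,i)u^*(i)/u^*(j)$ are the probabilities of a step $j\to i$ for a
Markov chain $X_t$ on the classes, which traces ancestors backwards. We have
$$ (\mathcal L^tu_0)(j)=u^*(j)\,E_j[(u_0/u^*)(X_t)]. $$
The chain enters the closed set $\{a<d\}$ and is irreducible there. It is
aperiodic because of the loop at $g=(0,1)$, $a=0$. If $\psi=RQ\psi$ is the
bounded adjoint eigenvector, then
$$ \Psi(g,a)=b(d-m)\,Q\psi(g)\sum_{j=\max(a,m)+1}^dx^{j-a}s_d(j)/s_d(a) $$
is bounded and satisfies $\Psi\mathcal L=\Psi$. So $\Psi u^*$ is a finite
invariant measure, and the chain is positive recurrent. Since $u_0/u^*$ is
bounded, the convergence theorem for Markov chains and dominated convergence
show that $\mathcal L^tu_0$ tends in $l^1$ to a positive multiple of $u^*$.

Consequently $\zeta_t=N_t/N_{max}$ obeys
$\zeta_{t+1}=\omega_t\zeta_t(1-\zeta_t)$ with $\omega_t\to1/x>1$. Also
$\omega_t\le2$, because $b\le1$. A logistic map with parameter $\omega\in(1,2]$
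is increasing on $(0,1/2]$, maps this interval into itself, and attracts it to
$1-1/\omega$. Comparison with such maps gives $\zeta_t\to1-x$. $\square$
\medskip

Both of the next sections use some exact relations. Put
$f(d)=\sum_mn(m,d)R(m,d)$ and $V_d=\bar n(d)/f(d)\ge1/r(d)$. Then
$\sum_{d\ge1}f(d)=1$, and summing (\ref{stat}) over $m'$ gives
\begin{equation}\label{rec}
f(d-1)+f(d+1)=2V_df(d),\qquad f(0):=f(1).
\end{equation}
For $p>0$ it follows that
\begin{equation}\label{decay}
V_j\ge\cosh p\ \hbox{ for all }j>d\quad\Longrightarrow\quad
f(d+1)\le e^{-p}f(d).
\end{equation}
Indeed, $Y_j=f(j+1)-e^{-p}f(j)$ is bounded and obeys $Y_j\ge e^pY_{j-1}$ for
$j>d$, so $Y_d\le0$.

The distribution of $d$ among the survivors at age $a$ is
$\pi_a(d)=\bar n(d)s_d(a)/S(a)$. The definition of $s_d$ gives
\begin{equation}\label{tilt}
e^{\mu(a)}-1=\sum_d\pi_a(d)\,e^{\beta(a-d)},\qquad
\ln\frac{s_{d+1}(a)}{s_d(a)}=h(a-d)-h(-d).
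\end{equation}

\section{The Gompertz law}

We now fix $\epsilon>0$ and let $\beta\to0$, so that one iteration is short
compared with the time in which the risk of death doubles. Define
$$ y=\epsilon-\ln(1+\epsilon),\qquad \kappa=\frac{\epsilon}{y}>1,\qquad
\rho(\delta)=(1+\epsilon)\,\frac{1-e^{-y(\delta-1)}}{y\delta}\quad(\delta>1). $$
The derivative $\rho'$ has the sign of the decreasing function
$(1+y\delta)e^{-y(\delta-1)}-1$. Hence $\rho$ has a single maximum, with
$\rho(\kappa)=1$ and $\rho''(\kappa)=-y^2/\epsilon$. Let $P(\delta)$ be the
solution of
$$ \rho(\delta)\cosh P(\delta)=1 $$
that has the sign of $\delta-\kappa$. It is smooth, with $P'>0$ and
$P'(\kappa)=y/\sqrt\epsilon$. As $\delta\to\infty$, $P\to\infty$ and $P'\to0$.

For $\beta<1$ let $z\in(0,1)$ be the unique root of
$\beta^{-z}\Gamma(1-z)=e^y$. The natural age scale will be $L=y/(\beta z)$.
With $\ell=\ln(1/\beta)$ and Euler's constant $\gamma$,
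$$ \beta L=\ell+z^{-1}\ln\Gamma(1-z)=\ell+\gamma+O(1/\ell). $$
Finally, for each age $a$ let $D=D(a)>\kappa L$ be the root of
\begin{equation}\label{D}
P(D/L)=h(a-D).
\end{equation}
It exists and is unique, since the left side increases from 0 to $\infty$ while
the right side is positive and decreasing.

\medskip\noindent{\bf Theorem 2.} {\it There is $c_0=c_0(\epsilon)>0$ such that,
as $\beta\to0$, the stationary state has $\nu=(y/L)[1+O(\beta^{c_0})]$ and
$$ e^{\mu(a)}-1=e^{\beta(a-D(a))}\,[1+O(\beta^{c_0})] $$
uniformly over all ages $a\ge1$.}

\medskip\noindent{\bf Corollary.} {\it Let $\sigma=\beta L\sqrt\epsilon/y$ and
$$ \mu_G(a)=Ae^{\beta a},\qquad
A=e^{-\kappa\beta L}=(e^{-\gamma}\beta)^\kappa\,[1+O(1/\ell)]. $$
The age $a$ may depend on $\beta$ in any way.

(a) If $\ell\mu_G(a)\le1$, then
$\mu(a)=\mu_G(a)\,[1+O(\beta^{c_0}+\ell\mu_G(a))]$.

(b) $\mu(a)/\mu_G(a)\to1$ if and only if $\ell\mu_G(a)\to0$.

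(c) Whenever $\mu(a)\to0$, we have $\mu(a)\sim W(\sigma\mu_G(a))/\sigma$, where
$W$ is the Lambert function, $W(s)e^{W(s)}=s$.}
\medskip

The slope $\beta$ comes from the Fermi function. The amplitude $A$, the
age-independent (Makeham) term $\nu$ and the range of validity are produced by
evolution. For the value $\epsilon=2$ used in \cite{sousa}, the exponent is
$\kappa=2/(2-\ln3)\approx2.22$.

The Gompertz range covers practically the whole life table. From birth to the
age where $\mu_G=\ell^{-2}$, the mortality rises by a factor
$\beta^{-\kappa+o(1)}$. Summing (a) shows that $S$ has by then fallen to
$\exp[-(1+o(1))/(\beta\ell^2)]$. The later slowing down is the familiar
selection of robust individuals \cite{vaupel}. The Lambert function appears in
the same way in the Laplace transform of a lognormal variable \cite{asmussen}.
Here, however, the distribution of frailty is derived from the model.

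\medskip\noindent{\it Proof of the Corollary.} Let $p$ be the common value in
(\ref{D}). For $\xi,\omega>0$ the ratio $\ln(1+\omega\xi)/\ln(1+\xi)$ lies
between 1 and $\omega$. So Theorem 2 gives $\mu=p\,[1+O(\beta^{c_0})]$.
Equation (\ref{D}) can be written as
$$ \mu_G=(e^p-1)\exp\{\beta L\,[P^{-1}(p)-\kappa]\}, $$
and for $p\le1$ the exponent is $\sigma p\,[1+O(p)]$. Thus $p\le\mu_G$, and (a)
follows, together with one direction of (b). Both $(e^p-1)/p$ and the
exponential exceed 1. Hence $\mu_G/p\to1$ forces $p\to0$ and $\sigma p\to0$,
which gives the other direction. If $p\to0$, then
$\sigma\mu_G\sim\xi e^\xi$ for some $\xi\sim\sigma p$. This gives (c), because
$0<sW'(s)/W(s)<1$. $\square$

\medskip\noindent{\it Proof of Theorem 2.} We first compute $r(d)$ and $\nu$.
We then show that $m$ stays small even for arbitrarily large $d$. This turns
(\ref{rec}) into a recursion with known coefficients, from which we obtain
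$\bar n$ and $\pi_a$.

Fix $\alpha\in(0,1/2)$ so small that $\delta_0=1+\alpha<\kappa$ and
$\delta_0\rho(\delta_0)<1/2$. Put
$$ \eta=\beta^\alpha,\qquad M=L^{1/3},\qquad\hbox{so that }M^{-2}=o(\eta). $$
The letters $c,C$ denote positive constants that depend only on $\epsilon$ and
may change from line to line. Throughout, $\beta$ is sufficiently small.

\medskip\noindent{\it Step 1: the number of children.} We claim that for the
trial value $\nu=\nu_0:=y/L=\beta z$,
\begin{equation}\label{r}
r(d)=\rho(d/L)\,[1+O(\eta)]\quad(d\ge\delta_0L),\qquad
r(d)\le1-c\quad(d<\delta_0L).
\end{equation}
Write $r(d)=b(d)\Sigma(d)$, where $\Sigma(d)=\sum_{a=1}^de^{-\nu a}s_d(a)$
increases with $d$.

Let $d\ge\delta_0L$, and put $G(a)=e^{\beta(a-d)}/\beta$ and
$H(a)=-\ln s_d(a)$. Then $G_0:=G(0)\le\eta$. For $a\le d$ we have $\beta G\le1$,
and the bounds $\xi-\xi^2/2\le\ln(1+\xi)\le\xi$ give
$$ (1-\beta G/2)(G-G_0)\le H\le(1+\beta)G. $$
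Therefore
$$ |e^{-H}-e^{-G}|\le[G_0+\beta(G+G^2)]\,e^{-(G-1)/2}\le C\eta . $$
For $a>d$ we have $e^{-G}\le e^{-1/\beta}$. Replacing the sum of the decreasing
function $e^{-\nu_0a-G(a)}$ by its integral costs at most 1. Since
$e^{-\nu_0a}=(G_0/G)^z$, an integration by parts gives
\begin{align*}
\nu_0\Sigma(d)&=\nu_0\int_0^\infty e^{-\nu_0a-G(a)}\,da+O(\eta)\\
&=e^{-G_0}-G_0^z\int_{G_0}^\infty G^{-z}e^{-G}\,dG+O(\eta)
=1-G_0^z\,\Gamma(1-z)+O(\eta).
\end{align*}
By the choice of $z$, $G_0^z\Gamma(1-z)=e^{-y(d/L-1)}$. This proves the first
part of (\ref{r}).

For the second part, note that $r(1)\le1/2$. For $2\le d\le L$, the bound
$s_d(a)\le(1+e^{-\beta d})^{-a}$ gives
$r(d)\le(1+\epsilon)e^{\beta d}/(d+\epsilon)$. The right side is convex in $d$.
It tends to $(1+\epsilon)/(2+\epsilon)$ at $d=2$ and is $O(1/\ell)$ at $d=L$.
For $L<d<\delta_0L$, the monotonicity of $\Sigma$ gives
$r(d)\le\delta_0\rho(\delta_0)+o(1)$.

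\medskip\noindent{\it Step 2: the Verhulst factor.} Let
$\nu_0/2\le\nu\le2\nu_0$. The quantity $-\partial_\nu\ln r(d)$ is the mean of
$a$ under the weights $e^{-\nu a}s_d(a)$, $1\le a\le d$. Since $s_d$ decreases,
this mean is at most $1/(1-e^{-\nu})\le CL$ for all $d$. For $d\ge\delta_0L$,
Step 1 then gives $\Sigma(d)\ge cL$ in the whole range of $\nu$. No weight
exceeds 1, so for these $d$ the mean is at least $cL$. For the same reason, and
by (\ref{upper}), the ratio $\theta=R(m,d)/r(d)$ obeys
\begin{equation}\label{theta}
1-C_1m/L\le1-m/\Sigma(d)\le\theta\le e^{-cm/L}\qquad(d\ge\delta_0L).
\end{equation}

Apply (\ref{box}) with $J=\lceil M\rceil$ and any $d_0\ge\delta_0L$. On the box
$r(d)\ge(1-J/L)\,r(d_0)$, because $\Sigma$ increases. With (\ref{theta}) we get
$$ (1-CM^{-2})\,r(d_0)\le\Lambda\le\sup r. $$
Take a large constant $C_*$. By (\ref{r}) and the lower bound on
$-\partial_\nu\ln r$, we have $\Lambda<1$ at $\nu=\nu_0(1+C_*\eta)$. With
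$d_0=\lceil\kappa L\rceil$ we likewise get $\Lambda>1$ at
$\nu=\nu_0(1-C_*\eta)$. So the stationary value is $\nu=\nu_0[1+O(\eta)]$.

From now on $\nu$ has this value. The estimates (\ref{r}) persist, by the upper
bound on $-\partial_\nu\ln r$. Since $\Lambda=1$, we also have
\begin{equation}\label{sup}
\sup r\le1+C_2M^{-2}.
\end{equation}

\medskip\noindent{\it Step 3: reproduction starts early.} Write
$\langle\cdot\rangle_d$ for the mean under $n(m,d)/\bar n(d)$. By (\ref{r}) we
can choose an interval $I=\{d:|d-\kappa L|\le CL\sqrt\eta\}$ outside which
$r\le1-\eta$. The identity $\sum nR=1$ reads
$$ \sum_gn(g)\Big\{[1+C_2M^{-2}-r(d)]+r(d)(1-\theta)\Big\}=C_2M^{-2}. $$
Both terms in the braces are non-negative. The first is at least $\eta$ outside
$I$, so $I$ has probability $1-o(1)$. The second is at least $cm/L$ inside $I$,
by (\ref{theta}). Hence $\sum_{d\in I}\bar n(d)\langle m\rangle_d\le CM$. As $I$
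has fewer than $L$ points, Markov's inequality yields a point $d_1\in I$ with
\begin{equation}\label{d1}
\bar n(d_1)\ge1/(2L),\qquad\langle m\rangle_{d_1}\le CM .
\end{equation}

We extend the second bound to all $d\ge d_1$ by a maximum principle. Put
$$ t=(m+\tfrac12)/M,\qquad w=\sqrt{1+t^2},\qquad v=e^{-t^2}. $$
These functions are even in $t$. So $K$ averages their values at $t\pm1/M$, also
when $m=0$, and
$$ Kw\le(1+M^{-2})\,w,\qquad Kv=e^{-1/M^2}\cosh(2t/M)\,v. $$
For $d\ge\delta_0L$, (\ref{theta}) gives
$1-C_1t/M^2\le\theta\le\min(1,e^{-c(t-1)/M^2})$. If
$t\le t_1:=M^2/(2C_1)$, then $\cosh\xi\ge1+\xi^2/2$ implies
$$ \theta Kv\ge(1-M^{-2})\,[1+(t^2-C_1t)M^{-2}]\,v\ge(1-C_3M^{-2})\,v. $$
Let $\chi=1-(C_2+C_3+1)M^{-2}$, so that $\chi\sup r<1$ by (\ref{sup}). We claim
that for a sufficiently large constant $B$,
\begin{equation}\label{key}
\theta Kw-\chi w\le B\,(\theta Kv-\chi v)\qquad(0\le m<d,\ d\ge\delta_0L).
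\end{equation}
By the upper bound on $\theta$, the left side is negative once $t$ exceeds some
constant $t_0$. There are three cases.
\begin{itemize}
\item For $t\le t_0$, the left side is at most $CM^{-2}$ and the right side at
least $Be^{-t_0^2}M^{-2}$.
\item For $t_0<t\le t_1$, the left side is negative and the right side positive.
\item For $t>t_1$, the left side is at most $-c$ and the right side at least
$-Be^{-t_1^2}$, which tends to zero.
\end{itemize}
This proves (\ref{key}).

Now let $U(d)=\sum_mn(m,d)(w-Bv)$. By (\ref{d1}) and Markov's inequality,
$\langle w\rangle_{d_1}\le C$ and $\langle v\rangle_{d_1}\ge c$. So we may take
$B$ large enough that $U(d_1)\le0$. The function $w-Bv$ increases with $m$, so
the cut-off $m'\le d'-1$ can only lower it. Thus (\ref{stat}) and (\ref{key})
give
$$ U(d)\le\tfrac12\chi\,[r(d-1)U(d-1)+r(d+1)U(d+1)]\qquad(d>d_1). $$
By (\ref{upper}) and (\ref{rec}),
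$\bar n(d)\le r_\infty\max\bar n(d\pm1)/(d-1)$. Hence $d\,\bar n(d)\to0$, and
$U(d)\to0$ as $d\to\infty$. A positive supremum of $U$ on $d\ge d_1$ would
therefore be attained at some $d>d_1$, which contradicts $\chi\sup r<1$. So
$U\le0$, and
$$ \langle m\rangle_d\le M\langle w\rangle_d\le BM\qquad(d\ge d_1). $$
Since $1/V_d=r(d)\langle\theta\rangle_d$, (\ref{r}) and (\ref{theta}) now give
\begin{equation}\label{V}
V_d=[1+O(\eta)]\cosh P(d/L)\qquad(d\ge d_1).
\end{equation}

\medskip\noindent{\it Step 4: the distribution of death ages.} We show that
\begin{align}
\ln[\bar n(d)/\bar n(d+1)]&\le P(d/L)+C\sqrt\eta &&(d\ge d_1),\label{s1}\\
\ln[\bar n(d)/\bar n(d+1)]&\ge P(d/L)-C\sqrt\eta
 &&(d\ge\kappa L+CL\sqrt\eta),\label{s2}\\
\ln\bar n(d)&\le-\sqrt\eta\,(d_1-d-CL\sqrt\eta) &&(d\le d_1).\label{s3}
\end{align}
The function $P$ is Lipschitz on $[\delta_0,\infty)$. By (\ref{V}) it is
therefore enough to prove the first two bounds for $q_d=f(d)/f(d+1)$ in place of
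$\bar n(d)/\bar n(d+1)$. We use $\cosh p_1\cosh p_2\le\cosh(p_1+p_2)$ for
$p_1,p_2\ge0$. It converts the factor $1+O(\eta)$ in (\ref{V}) into a shift of
the argument by $O(\sqrt\eta)$.

For (\ref{s1}) let $J=\lceil\eta^{-1/2}\rceil$, so that $J/L\le\sqrt\eta$. Since
$P(d_1/L)=O(\sqrt\eta)$, there is $p=P(d/L)+C\sqrt\eta>0$ with $V_j\le\cosh p$
for $d<j\le d+J$. By (\ref{rec}), $q_{j-1}\le2\cosh p-1/q_j$ for these $j$.
Backward induction from $q_{d+J-1}\le2\cosh p$ gives
$$ q_d\le\frac{\sinh((J+1)p)}{\sinh(Jp)}\le e^p\,(1+1/J). $$

For (\ref{s2}), the monotonicity of $P$ gives $V_j\ge\cosh p$ for all $j>d$,
with $p=P(d/L)-C\sqrt\eta$. This $p$ is positive if the constant in the range of
(\ref{s2}) is large enough, and (\ref{decay}) applies.

For (\ref{s3}), note that $V_d\ge1+\eta\ge\cosh\sqrt\eta$ to the left of $I$,
and that $f(2)/f(1)=2V_1-1\ge3$. By induction in (\ref{rec}),
$f(d+1)\ge e^{\sqrt\eta}f(d)$ for $1\le d<\min I$. For these $d$ we have
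$\bar n(d)\le f(d+1)$, and $f\le1$ gives (\ref{s3}). Inside $I$ the bound is
trivial.

\medskip\noindent{\it Step 5: the survivors.} Fix any $a\ge1$ and consider
$F(\xi)=h(a-\xi)-P(\xi/L)$ for $\xi\ge\delta_0L$. This function decreases and
vanishes at $D$. Wherever $|F|\le1$ we have $F'\le-c/L$, with $c$ independent of
$a$. Indeed, if $P\le2$, then $\xi/L$ lies in a fixed compact interval, on which
$P'\ge c$. Otherwise $h\ge1$, and $h'=\beta(1-e^{-h})\ge\beta/2\ge1/L$.

Let $\Delta=C_4L\sqrt\eta$ with a large constant $C_4$. Combining (\ref{tilt}),
(\ref{s1}) and (\ref{s2}), and using $h(-d)\le\eta$ for $d\ge d_1$, we get
$$ \ln\frac{\pi_a(d+1)}{\pi_a(d)}\
\begin{cases}\ge\sqrt\eta & (d_1\le d\le D-\Delta),\\
\le-\sqrt\eta & (d\ge D+\Delta).\end{cases} $$
Since $\pi_a\le1$, it follows that
$\pi_a(d)\le e^{-\sqrt\eta(|d-D|-\Delta-1)}$ for $d\ge d_1$. For $d<d_1$ we have
$s_d(a)\le s_{d_1}(a)$, so (\ref{d1}) gives
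$\pi_a(d)\le2L\,\bar n(d)\,\pi_a(d_1)$. Together with (\ref{s3}) this yields
$$ \pi_a(d)\le2L\,e^{-\sqrt\eta\,(|d-D|-3\Delta)}\qquad\hbox{for all }d. $$
As $\beta\le\sqrt\eta/4$ and $\Delta\sqrt\eta\ge\beta^{-1/2}$,
$$ \sum_{|d-D|>6\Delta}\pi_a(d)\,e^{\beta|d-D|}
\le CL\eta^{-1/2}e^{-\Delta\sqrt\eta}=O(\beta). $$
For the other $d$ we have $e^{\beta(D-d)}=1+O(\ell\sqrt\eta)$. Hence
$\sum_d\pi_a(d)e^{\beta(D-d)}=1+O(\ell\sqrt\eta)$, uniformly in $a$. By
(\ref{tilt}) this proves Theorem 2 with $c_0=\alpha/3$. $\square$

\section{The oldest old}

We next drop the assumption that $\beta$ is small. The following result covers,
in particular, the parameters $\beta=0.3$, $\epsilon=2$ simulated without
maximum age in \cite{sousa}. Let $x$ be the stationary Verhulst factor. The
matrix $T(m',m)=K(m',m)\,x^m$, $m,m'\ge0$, meets the conditions of the
Perron--Frobenius theorem of section 2. Call its leading eigenvalue $\lambda$.

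\medskip\noindent{\bf Theorem 3.} {\it For all fixed $\epsilon,\beta>0$, as
$a\to\infty$,
$$ \mu(a)=\ln a+\ln\frac{2(1-x)}{(1+\epsilon)\,x\lambda}+o(1). $$}

\noindent{\it Proof.} For fixed $m$, dominated convergence gives
$d\,R(m,d)/r_\infty\to x^m$ as $d\to\infty$. By (\ref{upper}) the convergence is
uniform in $m$. Moreover $V_d\ge d/r_\infty$, so (\ref{decay}) gives
$f(d+1)/f(d)\to0$.

Newborns with death age $d+1$ have parents with death age $d$ or $d+2$. For the
former, the cut-off on $m'$ is inactive. The latter contribute the mass
$f(d+2)/2=o(\bar n(d)/d)$. Hence the vectors
$Z_d=(2/r_\infty)^d\,(d-1)!\;n(\cdot,d)$ in $l^1$ satisfy
$$ Z_{d+1}=TZ_d+o(\|Z_d\|). $$

We argue as in the classical Poincar\'e--Perron theory of recurrences. Let $T_J$
be the restriction of $T$ to $m,m'\le J$. For fixed $J$ and $\tau>0$, we have
$Z_{d+1}\ge(1-\tau)T_JZ_d$ for large $d$. Since $T_J\to T$ in norm, it follows
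that
\begin{equation}\label{growth}
\liminf_{d\to\infty}\|Z_d\|^{1/d}\ge\lambda .
\end{equation}
Write $Z_d=k_d\varphi+Z'_d$, where $\varphi$ is the positive eigenvector of $T$,
$k_d>0$, and $Z'_d$ lies in the complementary invariant subspace. On that
subspace choose an equivalent norm $|\cdot|$ in which $T$ has norm
$\lambda'<\lambda$, and put $\omega_d=|Z'_d|/k_d$.

If $\omega_d>1$ for all large $d$, then $|Z'_{d+1}|\le(\lambda'+o(1))|Z'_d|$,
which contradicts (\ref{growth}). So $\omega_d\le1$ for arbitrarily large $d$.
For such $d$,
$$ \omega_{d+1}\le\frac{\lambda'\omega_d+o(1)}{\lambda-o(1)}. $$
Thus $\omega_d$ eventually stays below 1 and tends to zero. It follows that
$\|Z_{d+1}\|/\|Z_d\|\to\lambda$, that is,
\begin{equation}\label{ratio}
\bar n(d+1)/\bar n(d)\sim r_\infty\lambda/(2d).
\end{equation}

By (\ref{tilt}) and (\ref{ratio}),
$\ln[\pi_a(d+1)/\pi_a(d)]=h(a-d)-\ln d+O(1)$, uniformly in $a$ and $d$. For
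large $a$ this is at least 1 when $d\le a-\sqrt a$, and at most $-1$ when
$d\ge a$. So $\pi_a$ gives mass $O(e^{-\sqrt a})$ to $|d-a|>2\sqrt a$. Finally,
the identity $s_{d+1}(a+1)=e^{-h(-d)}s_d(a)$ gives
$$ \frac{S(a+1)}{S(a)}=O(\pi_a(1))+
\sum_d\pi_a(d)\,e^{-h(-d)}\,\frac{\bar n(d+1)}{\bar n(d)}
\sim\frac{r_\infty\lambda}{2a}. $$
Taking logarithms completes the proof. $\square$
\medskip

Thus no choice of the parameters keeps the mortality exponential at all ages.
Nor does any choice produce a plateau of $\mu$, in contrast to the modified
Penna model of \cite{cmc}.

\section{Conclusion}

The Gompertz behaviour seen in the simulations of \cite{sousa} becomes an exact
law of the model as $\beta\to0$. Its amplitude is asymptotically
$(e^{-\gamma}\beta)^\kappa$, with $\kappa=\epsilon/[\epsilon-\ln(1+\epsilon)]$.
The law ends where the mortality reaches the order $1/\ln(1/\beta)$, and the
single equation (\ref{D}) describes all earlier and later ages. For every
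$\beta$ the final growth is logarithmic. Of the two simplifications proposed in
\cite{sousa}, the maximum age can be removed, but $\epsilon=0$ leaves no
stationary population.

Our results concern the infinite asexual population. We have not made the error
constants in Theorem 2 explicit, so it gives no numerical error bar at
$\beta=0.3$. Such bounds, finite populations, and the lattice and sexual
versions remain to be treated.

\end{document}
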